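# Arnold diffusion at speed ε/|log ε| in coupled piecewise-smooth oscillators and rocking blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granados, Hogan and Seara computed the energy change, of order $\varepsilon$, along one heteroclinic excursion of two weakly coupled piecewise-smooth oscillators. They left open whether such changes can be accumulated. We prove that they can, for any number of oscillators. Under an explicit first-order condition, the energies can follow any prescribed path, at speed of order $\varepsilon/|\log\varepsilon|$, with no condition on resonances. For two rocking blocks we verify the condition at every rocking energy and for all nonzero parameters. For the blocks we also show that the time scale is sharp near the separatrix.

## 1. Results

### 1.1 The system

Let $n\ge1$ and consider
$$H=\sum_{i=1}^nE_i+X+\varepsilon h(u,v,x,y,t),\qquad E_i=\tfrac12v_i^2+V_i(u_i),\quad X=\tfrac12y^2+Y(x).$$
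Here $h$ is smooth and $T$-periodic in $t$. The potentials are continuous and vanish at $0$. Their restrictions to $(-\infty,0]$ and $[0,\infty)$ extend smoothly to $\mathbb R$. The forces may therefore jump at $u_i=0$ and $x=0$, where solutions are concatenated. We assume:

- **(A1)** There are $q_-<0<q_+$ with $Y(q_\pm)=d$, $Y'(q_\pm)=0$ and $Y''(q_\pm)=-\lambda_\pm^2$, where $\lambda_\pm>0$. Moreover $Y<d$ on $(q_-,q_+)$.
- **(A2)** For $E_i$ in an open interval $\mathcal E_i\subset(0,\infty)$, the unperturbed orbit through $(u_i,v_i)=(0,\sqrt{2E_i})$ is periodic. Its period $\alpha_i(E_i)$ satisfies $\alpha_i'\neq0$.

For $n=1$ this is the setting of [GHS], with nonvanishing twist.

Put $\xi=(x,y)$ and $Q_\pm=(q_\pm,0)$. For $\sigma=\pm$, let $\gamma_\sigma(t)$ be the heteroclinic solution from $Q_{-\sigma}$ to $Q_\sigma$ that crosses $x=0$ at $t=0$.

Let $\theta_i\in\mathbb R/\mathbb Z$ be the time from $(0,\sqrt{2E_i})$ divided by $\alpha_i$. Put $z=(E,\theta)$, $\nu_i=1/\alpha_i$ and $\phi^t(E,\theta)=(E,\theta+t\nu(E))$. These coordinates are locally bi-Lipschitz and piecewise smooth. The equations become
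$$\dot z=(0,\nu(E))+\varepsilon F(z,\xi,t),\tag{1}$$
$$\dot\xi=\mathcal X(\xi)+\varepsilon G(z,\xi,t),\tag{2}$$
with $\mathcal X=(y,-Y')$ and $G=(h_y,-h_x)$. The energy components of $F$ are $F^E_i=-\nu_i\partial_{\theta_i}h$, so they have zero mean in $\theta$. Also $\dot X=\varepsilon P$, where $P=\nabla X\cdot G$. Define
$$M_\sigma(z,s)=\int_{\mathbb R}P(\phi^tz,\gamma_\sigma(t-s),t)\,dt,$$
$$\Delta_\sigma(z,s)=\int_{\mathbb R}\big[F^E(\phi^tz,\gamma_\sigma(t-s),t)-F^E(\phi^tz,Q_{\sigma\operatorname{sgn}t},t)\big]dt .$$

### 1.2 Previous results

For $n=1$, [GHS, Propositions 5.1 and 5.2] show that a simple zero $s$ of $M_\sigma(z,\cdot)$ gives a heteroclinic connection and a scattering map. This map changes the energy by $\varepsilon\Delta_\sigma(z,s)+o(\varepsilon)$. That paper explicitly does not prove diffusion, and it treats the rocking blocks numerically. I know of no later proof of diffusion for this class.

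Much more is known for *smooth* a priori unstable systems.

- Delshams, de la Llave and Seara [DLS] crossed resonances using scattering maps.
- Gidea, de la Llave and Seara [GLS] used recurrence to cross resonances of any multiplicity, without twist and without a time estimate.
- Berti, Biasco and Bolle [BBB] obtained the optimal time $|\log\varepsilon|/\varepsilon$ for trigonometric perturbations, away from the resonances of the perturbation.
- Treschev [T1, T2] and Davletshin–Treschev [DT] obtained this time for generic perturbations of high smoothness.

The strongest quantitative path-following result I know is [DT, Theorem 3], for $n\ge2$. It follows a curve with accuracy $\varepsilon^{1/(8n)}$, provided the curve is transversal to the strong resonances and avoids their intersections. Other curves are followed with arbitrarily small fixed accuracy.

None of these smooth results covers discontinuous forces.

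### 1.3 New results

The set of first-order gains of a round trip is
$$\mathcal D(E)=\{\Delta_+(z,s^+)+\Delta_-(z,s^-):\ z=(E,\theta),\ \theta\in\mathbb T^n,\ s^\pm\text{ a simple zero of }M_\pm(z,\cdot)\}.$$
Call $E$ **good** if $0$ is in the interior of the convex hull of $\mathcal D(E)$. For $n=1$ this says that the formulas of [GHS] give one round trip that gains energy and one that loses it. We use the maximum norm on $\mathbb R^n$.

**Theorem 1.** Assume (A1) and (A2), and let $K$ be a compact set of good energies. There are $c,C>0$ with the following property. For every $C^2$ path $e:[0,S]\to K$ with $|e'|\le c$, and every sufficiently small $\varepsilon>0$, there is a solution with
$$\Big|E(t)-e\Big(\frac{\varepsilon t}{|\log\varepsilon|}\Big)\Big|\le\varepsilon^{1/11},\qquad \operatorname{dist}(\xi(t),\gamma_+\cup\gamma_-)\le C\varepsilon$$
for all $0\le t\le S|\log\varepsilon|/\varepsilon$.

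The theorem includes smooth systems, such as the pendulum $Y=1-\cos x$. It differs from [DT] in that case too. The path may run along resonances or through multiple resonances, its time parametrization is prescribed, and the exponent does not depend on $n$. Unlike [DT], we make no genericity claim.

The rocking blocks are given by
$$\begin{aligned}\ddot u_i&=u_i-\operatorname{sgn}u_i+\varepsilon\big(k_i(x-u_i)-\delta\cos\omega t\big),\\ \ddot x&=x-\operatorname{sgn}x+\varepsilon\Big(\sum_ik_i(u_i-x)-\delta\cos\omega t\Big).\end{aligned}\tag{3}$$
Here $\mathcal E_i=(0,\frac12)$, and $\frac12$ is the overturning energy. The case $n=1$ is the example of [GHS].

**Theorem 2.** In (3), let $k_i\ne0$, $\delta\ne0$ and $\omega>0$ be arbitrary.

1. If $n=1$, every $E\in(0,\frac12)$ is good. Hence for all $0<a<b<\frac12$ and all small $\varepsilon$, some solution goes from $E<a$ to $E>b$ in time $O(|\log\varepsilon|/\varepsilon)$.
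2. If $n\ge2$, then $E$ is good whenever $(\omega/2\pi,\nu(E))$ satisfies at most one independent integer relation. Hence every continuous path in $(0,\frac12)^n$ can be followed, with any fixed accuracy, in time $O(|\log\varepsilon|/\varepsilon)$.
3. Fix $0<a<b<\frac12$ and $0<\varkappa<1$. There is $c>0$ such that, for small $\varepsilon$, any solution with $|u_i|<1$, $|x|\le2$ and $|X-\frac12|\le\varepsilon^\varkappa$ needs time at least $c|\log\varepsilon|/\varepsilon$ to move $E_1$ between $a$ and $b$.

The lower bound concerns only this layer, which contains the solutions of Theorem 1. We reach energies arbitrarily close to $\frac12$, but we do not prove that a block $u_i$ overturns.

**Method.** At intervals of length about $|\log\varepsilon|$ we decide at random whether to make an excursion, with probabilities that are Lipschitz functions of $z$. Each sequence of decisions defines a volume-preserving map. We show that the density of $z$ grows by at most a bounded factor over $O(1/\varepsilon)$ decisions. Resonances can then be neglected because they have small volume.

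This last idea is from Anosov's averaging theorem [A]. The gluing in Section 3 is in the tradition of [P, BB]. Volume preservation replaces the analysis of resonances in [GLS] as well. Random itineraries are used to study stochastic behaviour in [CG, GKMR]. No theorem from these papers is needed below.

## 2. Preliminaries

Throughout, $\varepsilon$ is small. Constants $C$ do not depend on $\varepsilon$, nor on the words introduced below or their lengths. Put $\lambda=\frac12\min\lambda_\pm$. The variable $\xi$ stays in a fixed compact set.

Choose a compact box $\mathcal B\subset\prod\mathcal E_i$ with $K$ in its interior, and put $\mathcal Z=\mathcal B\times\mathbb T^n$. Multiply $h$ by a smooth function of $E$ that equals $1$ near $K$ and vanishes near $\partial\mathcal B$. This changes nothing near $K$, where the final solution will lie. Let $\mu=\prod\alpha_i(E_i)\,dE\,d\theta$ be Liouville measure.

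The switching set $\Sigma\subset\mathcal Z$ consists of the hypersurfaces $\theta_i=0$ and $\theta_i=b_i(E_i)$, with $b_i$ smooth. Call a function of $z$ *$A$-tame* if it is bounded by $A$ and is $A$-Lipschitz on every ball that misses $\Sigma$. The functions $F$ and $\partial_\xi F$ are uniformly tame. The function $G$ and its derivatives in $(\xi,t)$ are Lipschitz, with tame first derivatives in $z$.

Call a Lipschitz curve in $\mathcal Z$ *admissible* if $|\dot z-(0,\nu(E))|\le\varepsilon\sup|F|$ almost everywhere. Such a curve satisfies
$$|z(t+r)-\phi^rz(t)|\le C\varepsilon(1+r^2).\tag{4}$$

**Lemma 1.** Let $z$ be admissible, let $\tilde z$ be any curve, and let $\Psi_t$ be a measurable family of $A$-tame functions. On an interval $I$ of length at most $1$,
$$\int_I|\Psi_t(z(t))-\Psi_t(\tilde z(t))|\,dt\le CA\sup_I|z-\tilde z|.$$

*Proof.* Let $r=\sup_I|z-\tilde z|$. Along $z$, the functions $\theta_i$ and $\theta_i-b_i(E_i)$ increase at rates between $1/C$ and $C$. So $z$ spends time at most $Cr$ within distance $r$ of $\Sigma$. During that time the integrand is at most $2A$. At other times it is at most $Ar$. ∎

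Each switching hypersurface is crossed in only one direction. Hence, for a given piecewise continuous $\xi(t)$, equation (1) can be solved forwards and backwards by concatenation, including at simultaneous crossings. Lemma 1 gives uniqueness.

Lemma 1 also shows that $M_\sigma$, $\partial_sM_\sigma$ and $\Delta_\sigma$ are Lipschitz in $(z,s)$ for bounded $s$. Indeed their integrands are tame with exponentially decaying constants, because $P$ vanishes at $Q_\pm$. For the derivative we use
$$\partial_sM_\sigma=\int(\nu\cdot\partial_\theta P+\partial_tP)(\phi^{s+r}z,\gamma_\sigma(r),s+r)\,dr.$$

A *window* $g$ consists of a point $z_g$, simple zeros $s_g^\pm$ of $M_\pm(z_g,\cdot)$, intervals $I_g^\sigma=[s_g^\sigma-r_g,s_g^\sigma+r_g]$, and an open ball $W_g$ centred at $z_g$. Write $2W_g$ and $3W_g$ for its concentric dilates, and put $m_g^\sigma=\partial_sM_\sigma(z_g,s_g^\sigma)$. We take $r_g$, and then $W_g$, so small that
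$$\Big|\frac{\partial_sM_\sigma(z,s)}{m_g^\sigma}-1\Big|\le\frac14,\qquad\Big|\frac{M_\sigma(z,s_g^\sigma)}{m_g^\sigma}\Big|\le\frac{r_g}4\qquad(z\in3W_g,\ s\in I_g^\sigma).\tag{5}$$
For $z\in3W_g$, the function $M_\sigma(z,\cdot)$ then has a unique zero $s_g^\sigma(z)\in I_g^\sigma$, which is Lipschitz in $z$. Put
$$\Delta_g^\sigma(z)=\Delta_\sigma(z,s_g^\sigma(z)),\qquad\bar\Delta_g=\tfrac12(\Delta_g^++\Delta_g^-).$$

**Lemma 2.** There are finitely many windows, a number $\kappa_0>0$, and Lipschitz functions $p_g(\kappa,z)\ge0$, defined for $\kappa\in\mathbb R^n$ with $|\kappa|\le\kappa_0$ and $z\in\mathcal Z$, with the following properties. Each $p_g$ vanishes for $z\notin W_g$, we have $\sum_gp_g\le\frac12$, and
$$\int_{\mathbb T^n}\sum_gp_g(\kappa,E,\theta)\,\bar\Delta_g(E,\theta)\,d\theta=\kappa\qquad\text{for all }E\text{ near }K.\tag{6}$$

*Proof.* Fix $E_*\in K$. Choose finitely many windows with centres $z_g=(E_*,\theta_g)$ such that $0$ is interior to the convex hull of the vectors $\bar\Delta_g(z_g)$. Take smooth probability densities $\psi_g(\theta)$ supported very near $\theta_g$. Let $\mathbf b(E)$ be the matrix with columns $\int\psi_g\bar\Delta_g\,d\theta$.

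Then $0$ is interior to the convex hull of the columns of $\mathbf b(E_*)$. So this matrix has rank $n$ and annihilates a vector $c^0$ with positive entries, which we scale to be small. The vector
$$c(\kappa,E)=c^0+\mathbf b^{\mathsf T}(\mathbf b\mathbf b^{\mathsf T})^{-1}(\kappa-\mathbf bc^0)$$
is Lipschitz and solves $\mathbf bc=\kappa$. Its entries are small and positive for $(\kappa,E)$ near $(0,E_*)$. Thus $p_g=c_g\psi_g$ works near $E_*$. Combine finitely many such choices with a partition of unity in $E$. ∎

We fix these windows from now on.

## 3. Orbits with a prescribed word

Let $N$ be the least multiple of $T$ with $e^{-\lambda N/4}\le\varepsilon$, and put $t_j=jN$. Then $N/|\log\varepsilon|\to4/\lambda$.

A *word* $w$ on $[t_k,t_l]$ consists of letters $g_j$ for $k<j<l$ and sides $\sigma_j=\pm$ for $k\le j<l$. Each letter is a window or the blank $0$. Call $j$ *active* if $g_j\ne0$. We require that $\sigma_j=-\sigma_{j-1}$ exactly when $j$ is active. Words restrict to subintervals in the obvious way.

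Cut off $\gamma_\sigma$ smoothly on $N/4-1\le|r|\le N/4$. This gives a curve $\hat\gamma_\sigma(r)$ that equals the corresponding saddle for $|r|\ge N/4$. The difference $\hat\gamma_\sigma-\gamma_\sigma$ and its first two derivatives are $O(\varepsilon e^{-\lambda|r|})$.

Given $s_j\in I_{g_j}^{\sigma_j}$ for each active $j$, put $\tau_j=t_j+s_j$. Define the *template* by
$$\xi^0(t)=\hat\gamma_{\sigma_j}(t-\tau_j)\quad\text{if $j$ is active and }|t-t_j|\le N/2,$$
and by $\xi^0(t)=Q_{\sigma_j}$ at all other $t\in[t_j,t_{j+1}]$.

**Proposition 3.** To every word $w$ one can attach a family of curves $(z,\xi)$ on $[t_k,t_l]$, called *$w$-orbits*. They satisfy (1), and $\xi=\xi^0+O(\varepsilon)$ for suitable $(s_j)$. Moreover:

**(a)** Each point of $\mathcal Z$ is the initial value $z(t_k)$ of exactly one $w$-orbit, and the final value $z(t_l)$ of exactly one. The bijection $\Phi_w:z(t_k)\mapsto z(t_l)$ is bi-Lipschitz.

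**(b)** Let $(z,\xi)$ be a $w$-orbit and $k<i<l$. The $w|_{[t_k,t_i]}$-orbit with initial value $z(t_k)$ has $z$-component within $C\varepsilon$ of $z$ on $[t_k,t_i]$. The same holds on $[t_i,t_l]$ for the $w|_{[t_i,t_l]}$-orbit with final value $z(t_l)$.

**(c)** Call a $w$-orbit *genuine* if $z(t_j)\in2W_{g_j}$ for all active $j$. A genuine orbit is a solution of (1)–(2), and $s_j=s_{g_j}^{\sigma_j}(z(t_j))+O(\varepsilon N)$.

**(d)** On the open set of initial values of genuine orbits, $\Phi_w$ preserves $\mu$.

*Proof.* The times $\tau_j$ cut $[t_k,t_l]$ into *arcs* of length at least $N-C$. On each arc the template lies on one side $\sigma$ of $x=0$. There we use the smooth extension of $Y$ from that side.

**Step 1: a linear estimate.** Suppose that on an arc $[a,b]$
$$\dot\zeta=(D\mathcal X(\xi^0)+A_1(t))\zeta+f,$$
with $|A_1|$ below a small constant. Write $\zeta_1$ for the first component. We claim that
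$$|\zeta(t)|\le C\Big(e^{-\lambda(t-a)}|\zeta_1(a)|+e^{-\lambda(b-t)}|\zeta_1(b)|+\int_a^be^{-\lambda|t-r|}|f(r)|\,dr\Big).\tag{7}$$

First let $A_1=0$. Let $\psi_a,\psi_b$ be the homogeneous solutions equal to $(0,1)$ at $a$ and $b$ respectively. The $L^1$ norm of $D\mathcal X(\xi^0)-D\mathcal X(Q_\sigma)$ is bounded. Gronwall's inequality therefore gives
$$|\psi_a|\le Ce^{\lambda_\sigma(t-a)},\qquad|\psi_b|\le Ce^{\lambda_\sigma(b-t)}.$$

On the first half of the arc, the coefficient is $O(\varepsilon)$-close in $L^1$ to either $D\mathcal X(\gamma_\sigma(t-a))$ or $D\mathcal X(Q_\sigma)$. The decaying solutions of these two equations are $\dot\gamma_\sigma(t-a)$ and $e^{-\lambda_\sigma(t-a)}(1,-\lambda_\sigma)$. Both have nonzero first component at $a$, so the solution starting at $(0,1)$ grows. Hence, at the midpoint,
$$\psi_a=e^{\lambda_\sigma(b-a)/2}\big(c_a(1,\lambda_\sigma)+o(1)\big),$$
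where $c_a$ is one of finitely many nonzero constants. The same holds for $\psi_b$ with $(1,-\lambda_\sigma)$.

The constant determinant $\det(\psi_a,\psi_b)$ thus has modulus at least $e^{\lambda_\sigma(b-a)}/C$. Variation of constants gives (7) with $2\lambda$ in place of $\lambda$. A small $A_1$ is absorbed by a Neumann series, since $e^{-2\lambda|\cdot|}*e^{-\lambda|\cdot|}\le Ce^{-\lambda|\cdot|}$.

The proof and its constants are unchanged if the arc is shortened by at most $N/4$ at an end $t_k$ or $t_l$.

**Step 2: broken solutions of (2).** Take as data $s=(s_j)$ and an admissible curve $z$. On each arc write $\xi=\xi^0+\eta$. Equation (2) becomes
$$\dot\eta=\mathcal X(\xi^0+\eta)-\mathcal X(\xi^0)+f^0+\varepsilon G(z,\xi^0+\eta,t),\qquad f^0=\mathcal X(\xi^0)-\dot\xi^0.$$
Near an active $t_j$, both $f^0$ and $\dot f^0$ are $O(\varepsilon e^{-\lambda|t-t_j|})$. Elsewhere they vanish.

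Impose $\eta_1=0$ at both ends of the arc. By (7) and the contraction principle there is a unique small solution, and $|\eta|+|\dot\eta|\le C\varepsilon$. Since $\gamma_\pm$ cross $x=0$ transversally, $\xi$ lies on the correct side inside each arc. So $\xi$ solves (2), except that $y$ may jump by $O(\varepsilon)$ at the $\tau_j$.

Put $\beta=\lambda/8$, so that $e^{\beta N/2}\le C\varepsilon^{-1/4}$. Let $\varpi(t)$ be a positive multiple of $e^{\beta t}$ or of $e^{-\beta t}$. For two sets of data $(s,z)$ and $(\tilde s,\tilde z)$, denote differences by $\delta$ and put
$$d_s=\max_j\frac{|\delta s_j|}{\varpi(t_j)},\qquad d_z=\sup_t\frac{|\delta z(t)|}{\varpi(t)},\qquad d_*=d_s+d_z.$$
Let $\mathcal J$ be the union of the intervals between $\tau_j$ and $\tilde\tau_j$. Then
$$|\delta\xi^0|\le C\varpi d_s\ \text{ everywhere},\qquad|\delta\eta|\le C\varepsilon\varpi d_*\ \text{ outside }\mathcal J.\tag{8}$$

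The first bound follows from the decay of $\hat\gamma_\sigma'$. For the second, fix an arc $[a,b]$ and extend $\tilde\eta$ by constants beyond its own corresponding arc. The difference $\zeta=\eta-\tilde\eta$ solves the equation of Step 1 with $A_1=O(\varepsilon)$. Its forcing is $O(\varepsilon)$ on $\mathcal J$. Outside $\mathcal J$ the forcing is
$$O\big(\varepsilon|\delta\xi^0|+|\delta f^0|+\varepsilon|\delta z|\big)=O(\varepsilon\varpi d_*).$$
Finally, $\zeta_1=O(\varepsilon|\delta s_j|)$ at an endpoint $\tau_j$, and $\zeta_1=0$ at $t_k$ and $t_l$. Now (7) gives (8).

**Step 3: the jumps.** For active $j$ put
$$D_j=\varepsilon^{-1}\big[X(\xi(\tau_j-))-X(\xi(\tau_j+))\big].$$
The two values of $y$ have the same sign, so $\xi$ is continuous at $\tau_j$ exactly when $D_j=0$. Integrating $\dot X=\varepsilon P$ gives $D_j=\mathcal M_j+R_j$, where
$$\mathcal M_j=\int_{|r|\le N/4}P\big(z(\tau_j+r),\hat\gamma_{\sigma_j}(r),\tau_j+r\big)\,dr,$$
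$$R_j=\int_{|t-t_j|\le N/2}\big[P(z,\xi^0+\eta,t)-P(z,\xi^0,t)\big]dt-\varepsilon^{-1}\big[X(\xi)-d\big]_{t_j-N/2}^{t_j+N/2}.$$

At $t_j\pm N/2$ the template is a critical point of $X$. So the last term of $R_j$ is $O(\varepsilon)$, and its variation is $O(|\delta\eta|)$. The integrand of $R_j$ is $O(\varepsilon)$ everywhere, in particular on $\mathcal J$. Outside $\mathcal J$ all the points involved lie on one side of $x=0$, and the variation of the integrand is $O(|\delta\eta|+\varepsilon|\delta\xi^0|+\varepsilon|\delta z|)$. By (8),
$$|R_j|\le C\varepsilon N,\qquad|\delta R_j|\le CN\varepsilon^{3/4}\varpi(t_j)\,d_*.\tag{9}$$

For fixed $s_j$ we have $|\delta\mathcal M_j|\le C\varpi(t_j)d_z$. For a fixed curve $z$, the derivative of $\mathcal M_j$ in $s_j$ is the integral of $\partial_zP\cdot\dot z+\partial_tP$. Since $t_j\in T\mathbb Z$, estimate (4) and Lemma 1 give
$$\mathcal M_j=M_{\sigma_j}(z(t_j),s_j)+O(\varepsilon),\qquad\partial_{s_j}\mathcal M_j=\partial_sM_{\sigma_j}(z(t_j),s_j)+O(\varepsilon).\tag{10}$$

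**Step 4: a contraction.** Let $\chi_g:\mathcal Z\to[0,1]$ be Lipschitz, equal to $1$ on $2W_g$ and to $0$ outside $3W_g$. For active $j$, with $g=g_j$ and $\sigma=\sigma_j$, put
$$s_j'=s_g^\sigma+\chi_g(z(t_j))\,\big(s_j-s_g^\sigma-D_j/m_g^\sigma\big).$$
By (5), (9) and (10), the bracket is always bounded. When $z(t_j)\in3W_g$ it has modulus at most $r_g/2+o(1)$, and $|1-\partial_{s_j}\mathcal M_j/m_g^\sigma|\le\frac13$. Hence $s_j'\in I_g^\sigma$, and
$$d_{s'}\le\tfrac12d_s+C_1d_z.\tag{11}$$

Let $z'$ solve (1) with the broken solution $\xi$ as input and with a prescribed value at $t_k$. Take $\varpi$ increasing. The triangular form of (1) gives
$$|\delta z'(t)|\le C(1+t-t_k)|\delta z'(t_k)|+C\varepsilon\int_{t_k}^t(1+t-r)\,|\delta F(r)|\,dr.\tag{12}$$
By Lemma 1 and (8), the integral of $|\delta F|$ over a unit interval near $r$ is at most $C\varpi(r)(d_{z'}+d_*)$. Therefore
$$d_{z'}\le C\varepsilon d_*+C|\delta z'(t_k)|/\varpi(t_k).\tag{13}$$

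The space of data is complete. For a fixed prescribed value, (11) and (13) show that $(s,z)\mapsto(s',z')$ contracts the metric $d_s+2C_1d_z$ by the factor $\frac34$. The fixed point is Lipschitz in the prescribed value. The same argument works when the value is prescribed at $t_l$, with $\varpi$ decreasing.

Define a $w$-orbit to be a pair $(z,\xi)$ arising from data for which $s'=s$ and $z$ solves (1). This definition does not refer to either end, so (a) follows. For a genuine orbit, $s'=s$ means that every $D_j$ vanishes. With (5), (9) and (10), this proves (c).

**Step 5: restriction.** Restrict the data of a $w$-orbit to $[t_k,t_i]$. Let $\hat\xi$ be the broken solution they define for the restricted word. It equals $\xi$ except on the last arc $[a,t_i]$.

On that arc the two templates differ by $O(e^{-\lambda(t_i-t)})$. Take a large constant $C_2$. On $[a,t_i-C_2]$, the curves $\xi$ and $\hat\xi$ solve the same smooth equation, stay close to the restricted template, and have the same $x$ at $a$. By (7), and by boundedness on the remaining interval,
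$$|\xi-\hat\xi|\le Ce^{-\lambda(t_i-t)}\quad\text{on }[a,t_i].$$

Use the weight $\varpi=e^{\beta(t-t_i)}\le1$, and apply the contraction of the restricted word once to the restricted data. By (12) and Lemma 1, it moves $z$ by at most $C\varepsilon\varpi$. Among the $s_j$ it can move only the last one. Since $t_i-t_j\ge N$, it moves that one by at most
$$C\varepsilon^{-1}e^{-\lambda(t_i-t_j)}\le C\varepsilon\varpi(t_j).$$
So the fixed point is within $C\varepsilon$ of the restricted data. This proves the first half of (b). The second half is the same argument with time reversed.

**Step 6: volume.** Write $q=(u,x)$ and $p=(v,y)$. By Step 4 and (8), the genuine orbits form a family that is locally Lipschitz in $t$ and in the initial value $z_0$. The estimate extends across $\mathcal J$ because genuine orbits are Lipschitz in $t$. The velocity $\dot q=H_p$ is Lipschitz too.

Each orbit meets the switching hyperplanes at finitely many times. Hence, with $\mathrm d$ the differential in $z_0$, we have almost everywhere
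$$\mathrm d(p\cdot\dot q-H)=p\cdot\mathrm d\dot q+\dot p\cdot\mathrm dq=\partial_t(p\cdot\mathrm dq).$$
So $[p\cdot\mathrm dq]_{t_k}^{t_l}$ is the differential of a Lipschitz function. At $t_k$ and $t_l$ the boundary conditions fix $x$, so $\mathrm dx=0$ there.

Take the exterior derivative in the sense of distributions. It follows that $\Phi_w$ preserves $\sum\mathrm dv_i\wedge\mathrm du_i$ almost everywhere. As $\Phi_w$ is bi-Lipschitz, it preserves $\mu$. ∎

## 4. Random words

Take $c=\lambda\kappa_0/5$. Let $e$ be as in Theorem 1, extended slightly beyond $S$ as a $C^2$ path. From now on constants may depend on $e$. Put
$$\rho=\varepsilon^{1/11},\qquad B=\lfloor\varepsilon^{-3/10}\rfloor,\qquad e_j=e\Big(\frac{\varepsilon t_j}{|\log\varepsilon|}\Big),\qquad\kappa_j=\frac N{|\log\varepsilon|}\,e'\Big(\frac{\varepsilon t_j}{|\log\varepsilon|}\Big).$$
Let $J$ be the least multiple of $B$ with $t_J\ge S|\log\varepsilon|/\varepsilon$. Then $J\le C/\varepsilon$ and $|\kappa_j|\le\kappa_0$. Also
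$$|\kappa_{j+1}-\kappa_j|\le C\varepsilon,\qquad e_{k+B}-e_k=\varepsilon B\kappa_k+O(\varepsilon^2B^2).\tag{14}$$
Give the blank the probability $p_0=1-\sum_{g\ne0}p_g$.

We now define a random word.

- Draw $Z_0$ from normalized $\mu$ on $\{|E-e_0|\le\rho/2\}$, and put $\sigma_0=+$.
- For $j\ge1$, the letters $g_1,\dots,g_{j-1}$ already drawn define a word $w_j$ on $[0,t_j]$. Put $Z_j=\Phi_{w_j}(Z_0)$.
- Draw $g_j=g$ with conditional probability $p_g(\kappa_j,Z_j)$.

By Proposition 3(b), the $w_j$-orbit from $Z_0$ satisfies
$$|z(t_i)-Z_i|\le C\varepsilon\qquad(i\le j).\tag{15}$$
Almost surely $Z_i\in W_{g_i}$ for every active $i$. So almost surely all these orbits are genuine.

**Lemma 4.** For $j\le J$, the law of $Z_j$ has density at most $C\rho^{-n}$ with respect to $\mu$.

*Proof.* By Proposition 3(a) and (d), the density at $z$ is at most
$$C\rho^{-n}\sum_w\prod_{0<i<j}p_{g_i}(\kappa_i,Z_i^w).$$
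Here $w$ runs over the words on $[0,t_j]$, and $Z_i^w=\Phi_{w|[0,t_i]}(\Phi_w^{-1}z)$.

Put $\tilde Z_i=\Phi_{w|[t_i,t_j]}^{-1}(z)$. The two halves of Proposition 3(b) give $|Z_i^w-\tilde Z_i|\le C\varepsilon$. So the sum is at most
$$\sum_w\prod_{0<i<j}\big(p_{g_i}(\kappa_i,\tilde Z_i)+C\varepsilon\big).$$
Index the words by their letters and their *last* side. The point $\tilde Z_i$ depends only on $z$, the last side, and $g_{i+1},\dots,g_{j-1}$. We may therefore sum over $g_1$, then over $g_2$, and so on. Each summation gives a factor at most $1+C\varepsilon$. The total is at most $2(1+C\varepsilon)^J\le C$. ∎

## 5. Averaging and proof of Theorem 1

Put $\mathcal Z_k=\{(E,\theta):|E-e_k|\le\rho\}$.

**Lemma 5.** Let $f$ be Lipschitz on $\mathcal Z_k$, with zero $\theta$-mean for every $E$. Let $L\ge T$ and $S_rf=\sum_{0\le j<r}f\circ\phi^{jL}$. For $R\ge2$,
$$\int_{\mathcal Z_k}\max_{r\le R}|S_rf|^2\,d\mu\le C\rho^{n-1}R\log^2R.$$
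The constant depends on $f$ only through its supremum and Lipschitz constant, and does not depend on $L$.

*Proof.* We may assume $f$ is scalar. By (A2) we may use $\nu$ in place of $E$. It ranges over a box with sides comparable to $\rho$.

Let $f_m(\nu)$, $m\ne0$, be the Fourier coefficients of $f$ in $\theta$. Those of $S_rf$ are $f_mK_m$, where $K_m=\sum_{j<r}e^{2\pi\mathrm ijL\,m\cdot\nu}$. Choose $i$ with $m_i\ne0$. As a function of $\nu_i$, $|K_m|^2$ has mean $r$ and period at most $1/T$. Thus, on a segment of the box in direction $i$,
$$\int|K_m|^2d\nu_i\le Cr,\qquad\sup|f_m|^2\le\frac C\rho\int\big(|f_m|^2+|\nabla_\nu f_m|^2\big)d\nu_i .$$
Multiply these bounds, integrate in the other variables, and sum over $m$. Parseval's identity gives $\|S_rf\|_2^2\le C\rho^{n-1}r$.

For the maximum we use the Rademacher–Menshov argument. Each $S_rf$ is a sum over dyadic blocks, with at most one block of each length. There are at most $R/2^a$ blocks of length $2^a$, and $\phi$ preserves $\mu$ on $\mathcal Z_k$. So the maximum over those blocks has squared $L^2$ norm at most $C\rho^{n-1}R$. Sum the norms over the $O(\log R)$ lengths. ∎

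Let $(z,\xi)$ be the $w_J$-orbit from $Z_0$. Below, $k$ runs over the multiples of $B$ in $[0,J)$, and $\mathcal F_k$ is generated by $Z_0,g_1,\dots,g_k$.

**The energy change over a block.** Put $\bar z(t)=\phi^{t-t_k}Z_k$ and $\bar z_j=\bar z(t_j)$. By (4) and (15), on $[t_k,t_{k+B}]$ we have
$$|z(t)-\bar z(t)|+|Z_j-\bar z_j|\le C\varepsilon B^2N^2.\tag{16}$$
Define
$$\Xi_k=\sum_{j=k}^{k+B-1}\int_{t_j}^{t_{j+1}}F^E(\bar z(t),Q_{\sigma_j},t)\,dt+\sum_{\substack{k<j<k+B\\ j\text{ active}}}\Delta_{g_j}^{\sigma_j}(\bar z_j).$$
This variable is $\mathcal F_{k+B}$-measurable, and $|\Xi_k|\le CBN$. We claim that
$$E(t_{k+B})-E(t_k)=\varepsilon\int_{t_k}^{t_{k+B}}F^E(z,\xi,t)\,dt=\varepsilon\,(\Xi_k+O(1)).\tag{17}$$
To see this, replace $z$ by $\bar z$, then $\xi$ by $\xi^0$, then $\hat\gamma$ by $\gamma$, and finally $s_j$ by $s_{g_j}^{\sigma_j}(\bar z_j)$. By Lemma 1, (16) and Proposition 3, the total error in the integral is $O(\varepsilon B^3N^3)=o(1)$. Possible excursions at the two ends of the block contribute $O(1)$.

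**Its conditional mean.** Condition on $\mathcal F_k$. Compare the letters $g_j$, $k<j<k+B$, with independent letters having the probabilities $p_g(\kappa_k,\bar z_j)$. By (14) and (16), the conditional probabilities differ by $O(\varepsilon B^2N^2)$ at each step. So the two joint laws differ by $O(\varepsilon B^3N^2)$ in total variation. The two means of $\Xi_k$ therefore differ by
$$O(\varepsilon B^4N^3)=O(B\varepsilon^{1/10}N^3).$$

We compute the mean for independent letters. Put $\pi_j=\sum_{g\ne0}p_g(\kappa_k,\bar z_j)\in[0,\frac12]$. The mean of $\sigma_j$ is
$$\bar\sigma_j=\sigma_k\prod_{k<i\le j}(1-2\pi_i).$$
This sequence is monotone, and $\sum_j2\pi_j|\bar\sigma_{j-1}|\le1$ by telescoping.

If $g_j=g\ne0$, then $\Delta_g^{\sigma_j}=\bar\Delta_g-\frac12\sigma_{j-1}(\Delta_g^+-\Delta_g^-)$. Since $g_j$ is independent of $\sigma_{j-1}$, the second sum in $\Xi_k$ has mean
$$\sum_{j=k}^{k+B-1}a_k(\bar z_j)+O(1),\qquad a_k=\sum_{g\ne0}p_g(\kappa_k,\cdot)\,\bar\Delta_g.$$

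In the mean of the first sum, the integrals at $Q_\pm$ carry the monotone weights $(1\pm\bar\sigma_j)/2\in[0,1]$. By Abel summation, each weighted sum is at most twice the largest unweighted partial sum. Put $f_\pm(z)=\int_0^TF^E(\phi^tz,Q_\pm,t)\,dt$. We obtain
$$\big|\mathbb E(\Xi_k\mid\mathcal F_k)-B\kappa_k\big|\le\mathcal R_k(Z_k)+CB\varepsilon^{1/10}N^3,\tag{18}$$
where
$$\mathcal R_k=\Big|\sum_{j<B}(a_k-\kappa_k)\circ\phi^{jN}\Big|+2\sum_\pm\ \max_{r\le BN/T}\Big|\sum_{j<r}f_\pm\circ\phi^{jT}\Big|.$$

The functions $a_k-\kappa_k$ are uniformly Lipschitz, and by (6) they have zero $\theta$-mean on $\mathcal Z_k$. The functions $f_\pm$ are Lipschitz by Lemma 1, and they have zero $\theta$-mean because $F^E$ does. Lemmas 4 and 5 and the Cauchy–Schwarz inequality give
$$\mathbb E\big[\mathcal R_k(Z_k)\mathbf 1_{Z_k\in\mathcal Z_k}\big]\le CN(BN/\rho)^{1/2}\le CB\varepsilon^{1/10}N^3.\tag{19}$$
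The last step uses $\frac3{20}-\frac1{22}>\frac1{10}$.

**Conclusion.** Put
$$\Theta=\varepsilon\max_l\Big|\sum_{k<l}\big(\Xi_k-\mathbb E(\Xi_k\mid\mathcal F_k)\big)\Big|+\varepsilon\sum_k\mathcal R_k(Z_k)\mathbf 1_{Z_k\in\mathcal Z_k}.$$
There are $O(1/(\varepsilon B))$ blocks. By Doob's inequality, the first term has mean $O(N\sqrt{\varepsilon B})$. With (19) this gives $\mathbb E\Theta=O(\varepsilon^{1/10}N^3)$. Fix an outcome whose orbit is genuine and for which $\Theta\le\mathbb E\Theta$.

Let $l\le J$ be a multiple of $B$, and suppose that $Z_k\in\mathcal Z_k$ for all earlier multiples $k$. Summing (14), (17) and (18) gives
$$|E(t_l)-e_l|\le\rho/2+C\varepsilon^{1/10}N^3\le 2\rho/3.$$
By (15), $Z_l\in\mathcal Z_l$. By induction the bound holds for every such $l$.

Within a block, both $E$ and the path move by $O(\varepsilon BN)=o(\rho)$. This proves the first estimate of Theorem 1. In particular the solution stays where $h$ was not modified. The second estimate follows from $\xi=\xi^0+O(\varepsilon)$. ∎

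## 6. Rocking blocks: proof of Theorem 2

### 6.1 The Melnikov function and the gains

For (3), all potentials equal $|u|-u^2/2$, and
$$h=\delta\Big(x+\sum u_i\Big)\cos\omega t+\tfrac12\sum k_i(u_i-x)^2.$$
The period is $\alpha_i=4\operatorname{artanh}\sqrt{2E_i}$. Along $\gamma_\sigma$ we have $y=\sigma e^{-|t|}$. So (A1) and (A2) hold.

Let $U_i$ be the unperturbed oscillation of energy $E_i$ with a maximum at time $0$. Put $\alpha_0=2\pi/\omega$ and
$$f_0(s)=-\frac{2\delta}{1+\omega^2}\cos\omega s,\qquad f_i=k_i\,\big(e^{-|\cdot|}*U_i\big)\quad(i\ge1).$$
Each $f_i$ is $C^2$, even and $\alpha_i$-periodic, and satisfies $f_i(s+\alpha_i/2)=-f_i(s)$. Moreover
$$f_i'\ne0\quad\text{on }(0,\alpha_i/2).\tag{20}$$
Indeed, for $i\ge1$ the function $\psi=f_i'/k_i$ vanishes at $0$ and $\alpha_i/2$. Between them it satisfies $\psi-\psi''=2\dot U_i<0$. The maximum principle gives $\psi<0$.

Along $\phi^tz$ we have $u_i(t)=U_i(t+\vartheta_i)$, where the shifts $\vartheta_i$ take all values as $\theta$ varies. Put $\vartheta_0=0$. We have $P=-yh_x$ and $F_i^E=-v_ih_{u_i}$, and $\int xy\,dt=0$ along $\gamma_\sigma$. Direct substitution, with one integration by parts for $\Delta_\sigma$, gives
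$$M_\sigma(z,s)=\sigma\sum_{i=0}^nf_i(s+\vartheta_i),\qquad\Delta_{\sigma,i}(z,s)=\sigma\big(2k_iu_i(0)-f_i(s+\vartheta_i)\big).$$

On $\mathbb R^{n+1}$ put $\mathbf 1=(1,\dots,1)$ and $m(\vartheta)=\sum_{i=0}^nf_i(\vartheta_i)$. Let $\Gamma=\{m=0,\ dm(\mathbf 1)\ne0\}$. Then
$$\mathcal D(E)=\big\{\big(f_i(\vartheta_i')-f_i(\vartheta_i)\big)_{i\ge1}:\ \vartheta,\vartheta'\in\Gamma,\ \vartheta'-\vartheta\in\mathbb R\mathbf 1\big\}.$$
This set is symmetric. So $E$ is good exactly when $\mathcal D(E)$ spans $\mathbb R^n$.

### 6.2 Proof of part 1

Let $m_c(s)=f_0(s)+f_1(s+c)$ and $\Pi=\alpha_0\mathbb Z+\alpha_1\mathbb Z$. Outside a countable set, $\{m=0\}$ is a $C^1$ curve. Apply Sard's theorem to $\vartheta_1-\vartheta_0$ on this curve. It shows that for almost every $c$, all zeros of $m_c$ are simple.

The level sets of $f_0$ and $f_1$ are countable. Discarding countably many more $c$, we may assume that
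$$2c\notin\Pi,\qquad\text{and}\qquad 2s\notin\Pi,\quad 2(s+c)\notin\Pi\quad\text{for every zero $s$ of }m_c.\tag{21}$$

The function $m_c$ is almost periodic, has mean zero, and is not identically zero. So it has infinitely many zeros. Take two consecutive zeros $s,s'$. The derivatives of $m_c$ there have opposite signs.

Suppose that $f_1(s+c)=f_1(s'+c)$. Then also $f_0(s)=f_0(s')$. By (20),
$$s'\equiv\pm s\pmod{\alpha_0},\qquad s'+c\equiv\pm(s+c)\pmod{\alpha_1}.$$
The signs $(+,+)$ give $m_c'(s)=m_c'(s')$, which is false. The signs $(-,-)$, $(-,+)$ and $(+,-)$ put $2c$, $2s$ and $2(s+c)$ respectively in $\Pi$, contrary to (21).

Hence $\mathcal D(E)$ contains a nonzero number, and $E$ is good. The diffusion statement is Theorem 1 for a linear path. ∎

### 6.3 Proof of part 2

By Kronecker's theorem and the hypothesis, there is a covector $\ell\ne0$ with $\sum\ell_i=0$ and the following property. Modulo the periods, the closure of each line $\vartheta+\mathbb R\mathbf 1$ contains $\vartheta+\ker\ell$.

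Suppose that a nonzero vector $(c_1,\dots,c_n)$ is orthogonal to $\mathcal D(E)$. Put $c_0=0$, $c=(c_0,\dots,c_n)$ and $\Lambda(\vartheta)=\sum c_if_i(\vartheta_i)$. Then $\Lambda$ is constant on the intersection of $\Gamma$ with each such line.

The lines are transversal to $\Gamma$. By density and continuity, $\Lambda$ is constant on $\Gamma\cap(\vartheta+\ker\ell)$ for each $\vartheta\in\Gamma$. Therefore $d\Lambda$, $dm$ and $\ell$ are linearly dependent at every point of $\Gamma$.

Consider the points with $\vartheta_i=\pm\alpha_i/4$. There all $f_i$ vanish, and $f_i'=\epsilon_ia_i$ with $a_i>0$ and arbitrary signs $\epsilon_i$. Such a point lies in $\Gamma$ when $\sum\epsilon_ia_i\ne0$. Call these sign patterns *allowed*.

At these points $dm=(\epsilon_ia_i)_i$ and $d\Lambda=(\epsilon_ia_ic_i)_i$ are independent, because $c$ is not a multiple of $\mathbf 1$. So for every allowed pattern,
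$$(\epsilon_i\ell_i/a_i)_i\in\operatorname{span}(\mathbf 1,c).\tag{22}$$

For each $j$ there are two allowed patterns that differ only in place $j$. If $\sum_{i\ne j}a_i\ne a_j$, take all other signs positive. Otherwise reverse exactly one of the other signs. Since $n\ge2$, this gives $|\sum_{i\ne j}\epsilon_ia_i|<a_j$.

Subtract the two instances of (22). Whenever $\ell_j\ne0$, it follows that the $j$th coordinate vector lies in $\operatorname{span}(\mathbf 1,c)$. At least two $\ell_j$ are nonzero, so this span is a coordinate plane. That is impossible, because $\mathbf 1$ has at least three nonzero entries. Hence $E$ is good.

The map $\nu$ is a diffeomorphism onto its image. So the energies with two independent relations lie in countably many submanifolds of codimension two. Almost every small translate of a smooth path avoids them all. Approximate the given path by such a translate, run it slowly, and apply Theorem 1. ∎

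*Remark.* Multiple resonances can be good too. If all $\alpha_i$ equal $\alpha_0$, take $\vartheta'=\vartheta+\frac12\alpha_0\mathbf 1$. The gains are $-2(f_i(\vartheta_i))_{i\ge1}$. They fill a neighbourhood of $0$ as $\vartheta$ varies in $\Gamma$ near a point with all $f_i=0$ and all $f_i'>0$.

### 6.4 Proof of part 3

Drop the index $1$. Shrink $[a,b]$ so that $e^{\mathrm i\omega\alpha(E)}\ne1$ on it. Restrict to a time interval, of length $\mathcal T$, during which $E$ crosses $[a,b]$ and stays in it. The function
$$\Psi(z,t)=\operatorname{Re}\Big[\frac1{e^{\mathrm i\omega\alpha}-1}\int_0^\alpha e^{\mathrm i\omega(t+r)}\,v(\phi^rz)\,dr\Big]$$
is bounded and Lipschitz. Its derivative along the unperturbed flow is $v\cos\omega t$. Along our solution it is therefore $v\cos\omega t+O(\varepsilon)$. Since $\dot E=\varepsilon v\,(k(x-u)-\delta\cos\omega t)$, we get
$$\frac d{dt}\Big[E-\varepsilon k\big(ux-\tfrac12u^2\big)+\varepsilon\delta\Psi\Big]=-\varepsilon kuy+O(\varepsilon^2).$$
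Hence
$$b-a\le C\varepsilon\Big(1+\int|y|\,dt+\varepsilon\mathcal T\Big).\tag{23}$$

On an interval $(t',t'')$ where $x\ne0$, put $\zeta_\pm=y\pm(x-\operatorname{sgn}x)$. These functions are bounded and satisfy $\dot\zeta_\pm=\pm\zeta_\pm+O(\varepsilon)$. Integrating $\zeta_+$ backwards and $\zeta_-$ forwards gives
$$\int_{t'}^{t''}|y|\,dt\le C+C\varepsilon(t''-t').$$

Now let $t',t''$ be consecutive zeros of $x$. At both, $|y|=1+O(\varepsilon^\varkappa)$. Thus $\zeta_+(t')=O(\varepsilon^\varkappa)$, while $|\zeta_+(t'')|\ge1$. This forces $t''-t'\ge\varkappa|\log\varepsilon|-C$.

Consequently $\int|y|\,dt\le C(1+\mathcal T/|\log\varepsilon|)$. Substituting in (23) gives $\mathcal T\ge c|\log\varepsilon|/\varepsilon$. ∎

## References

[A] D. V. Anosov, *Averaging in systems of ordinary differential equations with rapidly oscillating solutions*, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960).

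[BB] M. Berti, P. Bolle, *A functional analysis approach to Arnold diffusion*, Ann. Inst. H. Poincaré Anal. Non Linéaire 19 (2002).

[BBB] M. Berti, L. Biasco, P. Bolle, *Drift in phase space: a new variational mechanism with optimal diffusion time*, J. Math. Pures Appl. 82 (2003); arXiv:math/0205307.

[CG] M. Capiński, M. Gidea, *Arnold diffusion, quantitative estimates, and stochastic behavior in the three-body problem*, Comm. Pure Appl. Math. 76 (2023).

[DLS] A. Delshams, R. de la Llave, T. M. Seara, *A geometric mechanism for diffusion in Hamiltonian systems overcoming the large gap problem*, Mem. Amer. Math. Soc. 179 (2006).

[DT] M. Davletshin, D. Treschev, *Arnold diffusion in multidimensional a priori unstable Hamiltonian systems*, arXiv:1807.07832.

[GHS] A. Granados, S. J. Hogan, T. M. Seara, *The scattering map in two coupled piecewise-smooth systems, with numerical application to rocking blocks*, Physica D 269 (2014); arXiv:1305.1582.

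[GKMR] M. Guardia, V. Kaloshin, P. Martín, P. Roldán, *Stochastic behavior along mean motion resonances in the restricted planar 3-body problem*, arXiv:2603.19894.

[GLS] M. Gidea, R. de la Llave, T. M. Seara, *A general mechanism of diffusion in Hamiltonian systems: qualitative results*, Comm. Pure Appl. Math. 73 (2020); arXiv:1405.0866.

[P] K. J. Palmer, *Exponential dichotomies and transversal homoclinic points*, J. Differential Equations 55 (1984).

[T1] D. Treschev, *Evolution of slow variables in a priori unstable Hamiltonian systems*, Nonlinearity 17 (2004).

[T2] D. Treschev, *Arnold diffusion far from strong resonances in multidimensional a priori unstable Hamiltonian systems*, Nonlinearity 25 (2012).
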